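\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\def\M{\mathfrak M}
\def\h{\mathfrak h}
\def\tr{\mathrm{Tr}\,}
\def\id{\mathrm{Id}}
\def\pp{\mathbb P}
\def\ee{\mathbb E}
\def\zz{\mathbb Z}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\title{Gaussian estimates, Harnack inequalities and exit times\\ for open quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniformly elliptic open quantum walks with detailed balance and a finite-dimensional internal space, assuming no translation invariance, commutativity or irreducibility. When the invariant weight is scalar at each site, we prove that three properties are equivalent: volume doubling together with a Poincar\'e inequality on the underlying graph, two-sided Gaussian estimates for the position from every internal state, and a parabolic Harnack inequality for the norm of positive operator solutions. This gives passage probabilities, numbers of visits and exit times up to constants. For general detailed balance we prove the Gaussian upper bound, diffusive exit times and P\'olya's recurrence criterion. We show that the Gaussian lower bound can then fail, even for a qubit on $\zz^3$.
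\end{abstract}

\section{Introduction}

In an open quantum walk \cite{APSS}, the walker carries a quantum system, whose state sets the probabilities of the next step and is modified by that step. Bardet, Bernard and Pautrat \cite{BBP} developed a potential theory for these walks. They expressed passage probabilities, numbers of visits and harmonic measures as sums over paths of noncommuting products, and attached a Dirichlet form to each walk with detailed balance. Their formulas leave open how large these quantities are, and even whether a given walk is recurrent.

The answers known to us require translation invariance or a one-dimensional graph. They include limit theorems for homogeneous walks \cite{AGS,CP}, recurrence criteria for homogeneous walks on $\zz$ and $\zz^2$ \cite{JL2,Loe}, and matrix orthogonal polynomial methods on the half-line \cite{JL1}. Here the transition operators may vary from edge to edge without any regularity, on a general graph.
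\medskip

For a classical lazy, elliptic Markov chain with reversible measure $(m_i)_{i\in V}$, these questions are answered by Delmotte's theorem \cite{Del}, the discrete form of the De Giorgi--Nash--Moser theory. Let $m(i,r)$ be the measure of the ball $B(i,r)$, and $f_B$ the $m$-average of $f$ on $B$. Volume doubling and the Poincar\'e inequality require that, for some $C$ and $K_P\geq1$, and for all $i$, $r>0$ and real $f$,
\begin{gather}
m(i,2r)\leq C\,m(i,r),\tag{VD}\label{VD}\\
\sum_{j\in B(i,r)}m_j\big(f_j-f_{B(i,r)}\big)^2\leq Cr^2\sum_{j,l\in B(i,K_Pr),\ j\sim l}m_j(f_j-f_l)^2.\tag{PI}\label{PI}
\end{gather}
Together they are equivalent to a parabolic Harnack inequality, and to the estimates
\begin{equation}
\frac{c\,m_j}{m(i,\sqrt n)}\,e^{-Cd(i,j)^2/n}\leq \pp_i(x_n=j)\leq\frac{C\,m_j}{m(i,\sqrt n)}\,e^{-c\,d(i,j)^2/n}\tag{G}\label{G}
\end{equation}
for $n\geq\max(1,d(i,j))$.
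\medskip

Our main result, Theorem \ref{main}, extends the whole equivalence to open quantum walks whose invariant weight is scalar at each site. This class contains the elliptic doubly stochastic walks of \cite[Section 8.3]{BBP}. For the general (KMS) detailed balance condition of \cite{BBP}, the upper bound and the lower bound on the diagonal remain true (Theorem \ref{upper}), but the lower bound off the diagonal is false (Theorem \ref{counter}). Another failure under KMS symmetry, concerning entropic inequalities, appears in \cite{LWW}.

The difficulty is that the walk itself need not satisfy a Poincar\'e inequality. Its internal states may split into sectors that communicate arbitrarily weakly, in a way that changes from one scale to the next. We deal with this by proving a weak Harnack inequality for \emph{each eigenvalue} of a superharmonic operator (Theorem \ref{weak}), by induction from the smallest eigenvalue to the largest. The closest precedent we know is in a different subject: the use of sorted values and cut balance for products of finite stochastic matrices \cite{HT,TN}. The other steps adapt classical heat kernel techniques, which are credited where they are used.

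Section \ref{defs} fixes the setting. Section \ref{sup} treats upper bounds, exit times and recurrence, Section \ref{sweak} superharmonic operators, and Section \ref{smain} the main theorem and its consequences. Section \ref{sex} contains examples and the counterexample. Sections \ref{sup} to \ref{smain} each open with their principal statement. The eigenvalue induction is carried out in the text, and the remaining proofs are in the Appendix.

\section{Open quantum walks: setting and notation}\label{defs}

Let $V$ be an infinite connected graph, with distance $d$ and closed balls $B(i,r)$. We write $i\sim j$ if $d(i,j)\leq1$, so that $i\sim i$. The internal space is $\h=\mathbb C^N$. An open quantum walk $\M$ is given by operators $L_{j,i}$ on $\h$, describing the step from $i$ to $j$, with $\sum_jL_{j,i}^*L_{j,i}=\id$. Its trajectory $(x_n,\rho_n)_n$ is the Markov chain that moves from $(i,\rho)$ to
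\[
\Big(j,\ \frac{L_{j,i}\rho L_{j,i}^*}{\tr L_{j,i}\rho L_{j,i}^*}\Big)\quad\text{with probability}\quad\tr L_{j,i}\rho L_{j,i}^*.
\]
We set $p_n(i,\rho;j)=\pp_{i,\rho}(x_n=j)$ and
\begin{gather*}
t_j=\inf\{n\geq1\,|\,x_n=j\},\qquad n_j=\mathrm{card}\{n\geq1\,|\,x_n=j\},\\
T_D=\inf\{n\geq0\,|\,x_n\notin D\}.
\end{gather*}

A \emph{field} is a family $X=(X_i)_{i\in V}$ of operators on $\h$. Scalar functions, such as the indicators $\one_D$ and $\one_j$, are viewed as fields of multiples of $\id$. We write $P$ for the dual map $\M^*$:
\[
(PX)_i=\sum_jL_{j,i}^*X_jL_{j,i},\qquad \ee_{i,\rho}\tr(\rho_nX_{x_n})=\tr\rho\,(P^nX)_i .
\]
We put $P_D=\one_DP\one_D$. A field is harmonic on $D$ if $PX=X$ on $D$, and superharmonic on $D$ if $PX\leq X$ on $D$. The eigenvalues of a selfadjoint operator are denoted by $\lambda_1\geq\dots\geq\lambda_N$.

\begin{defi}
The walk is \emph{elliptic} if $L_{j,i}=0$ unless $i\sim j$, and there is $\eps>0$ with $L_{j,i}^*L_{j,i}\geq\eps\,\id$ whenever $i\sim j$.
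\end{defi}

Thus each allowed step has probability at least $\eps$, whatever the internal state. Nothing is assumed about how internal states are mixed.

\begin{defi}
The walk satisfies \emph{detailed balance} if there are numbers $m_i>0$, $\Lambda\geq1$ and operators $m_i\id\leq\tau_i\leq\Lambda m_i\id$ such that $P$ is symmetric, on finitely supported fields, for
\[
\langle X,Y\rangle=\sum_i\tr\big(\tau_i^{1/2}X_i^*\tau_i^{1/2}Y_i\big).
\]
It is \emph{tracial} if this holds with $\tau_i=m_i\id$.
\end{defi}

This is the condition of \cite[Section 8]{BBP}, for a weight of bounded condition number and possibly infinite mass. It holds if $L_{j,i}\tau_i^{1/2}=\tau_j^{1/2}L_{i,j}^*$ for all $i,j$.

\emph{All walks below are elliptic and satisfy detailed balance.} The letters $c,C$, and the constants implicit in $\asymp$, depend only on $N,\eps,\Lambda$ and on the constants in the hypotheses in force.

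We record some immediate facts. A site has at most $1/\eps$ neighbours. The identity $\langle\one_i,P\one_j\rangle=\langle\one_j,P\one_i\rangle$ gives $m_i\asymp m_j$ for $i\sim j$. The functional $X\mapsto\sum_i\tr\tau_iX_i$ is invariant under $P$, and $\|X\|_2^2:=\langle X,X\rangle\asymp\sum_im_i\|X_i\|^2$. By the Kadison--Schwarz inequality, $P$ contracts the equivalent norm $(\sum_i\tr\tau_iX_i^*X_i)^{1/2}$. Being symmetric and power bounded, $P$ is a selfadjoint contraction for $\|\cdot\|_2$.

Let $F^{i,\rho}$ be the field supported at $i$ with value $\tau_i^{-1/2}\rho\,\tau_i^{-1/2}$, and let $F_n=F_n^{i,\rho}=P^nF^{i,\rho}$. Then
\begin{equation}\label{dual}
\langle F^{i,\rho},X\rangle=\tr\rho X_i,\qquad\langle F_n,\one_j\rangle=p_n(i,\rho;j),\qquad\sum_jm_j\|(F_n)_j\|\leq1.
\end{equation}
We shall freely use two standard consequences of \eqref{VD} on an infinite connected graph. There are $\nu,\nu'>0$ such that, for $0<r\leq s$ (with $r\geq1$ in the second inequality),
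\begin{equation}\label{vol}
m(j,s)\leq C\Big(\frac{s+d(i,j)}r\Big)^{\nu}m(i,r),\qquad m(i,s)\geq c\Big(\frac sr\Big)^{\nu'}m(i,r).
\end{equation}

Finally, a \emph{generalized} walk has several Kraus operators for each step. Ellipticity then means that steps join neighbours and that $p_1(i,\rho;j)\geq\eps$ for $i\sim j$. The facts above, and all of Section \ref{sup}, hold for generalized walks with the same proofs.

\section{Upper bounds, exit times and recurrence}\label{sup}

In this section the walk need not be tracial.

\begin{theo}\label{upper}
Assume \eqref{VD} and \eqref{PI}. For all $i,j$, all states $\rho$ and all $n,r\geq1$,
\begin{gather}
p_n(i,\rho;j)\leq\frac{C\,m_j}{m(i,\sqrt n)}\,e^{-c\,d(i,j)^2/n},\label{UB}\\
p_n(i,\rho;i)\geq\frac{c\,m_i}{m(i,\sqrt n)},\label{DLB}\\
\pp_{i,\rho}(T_{B(i,r)}\leq n)\leq Ce^{-cr^2/n},\qquad\ee_{i,\rho}(T_{B(i,r)})\asymp r^2.\label{exit}
\end{gather}
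In particular, $\ee_{i,\rho}(n_i)=\infty$ if and only if $\sum_n1/m(i,\sqrt n)=\infty$.
\end{theo}

The divergence of $\ee_{i,\rho}(n_i)$ is the notion of recurrence adopted in \cite{BBP}. On $\zz^d$ with $m\asymp1$, the walk is therefore recurrent exactly when $d\leq2$.

The proof passes through the estimate
\begin{equation}\label{L2}
\|F^{i,\rho}_n\|_2^2\leq C/m(i,\sqrt n)\qquad\text{for all }i,\ \rho\text{ and }n\geq0.
\end{equation}
A first lemma gives access to the scalar Poincar\'e inequality.

\begin{lemma}\label{energy}
For every positive finitely supported field $X$,
\[
\sum_{i\sim j}m_i\big(\|X_i\|-\|X_j\|\big)^2\leq C\,\|X\|_2\,\|X-P^2X\|_2.
\]
\end{lemma}

A second lemma controls $F_n$ far from $i$. Its proof combines Carne's bound \cite{Car} with an iteration due to Grigor'yan \cite{Gri}.

\begin{lemma}\label{tail}
Assume \eqref{VD}, and let $H_n=\max_{0\leq t\leq n}m(i,\sqrt t)\,\|F_t\|_2^2$. For $n\geq1$ and $s\geq0$,
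\[
\|\one_{V\setminus B(i,s)}F_n\|_2^2\leq\frac{CH_n}{m(i,\sqrt n)}\,e^{-cs^2/n}.
\]
\end{lemma}

Theorem \ref{upper} results from the two parts of the next statement. The first part is a local Nash argument in the spirit of \cite{Kig}.

\begin{prop}\label{twostep}
Conditions \eqref{VD} and \eqref{PI} imply \eqref{L2}. Conditions \eqref{VD} and \eqref{L2} imply \eqref{UB}, \eqref{DLB} and \eqref{exit}.
\end{prop}

\section{Eigenvalues of superharmonic operators}\label{sweak}

\begin{theo}\label{weak}
Let $\M$ be tracial, and assume \eqref{VD} and \eqref{PI}. There is a constant $K$, and for each $\alpha\in(0,1)$ a constant $c_\alpha>0$, with the following property. Let $r\geq1$, and let $X$ be a positive field, superharmonic on $B(o,Kr)$. Then for every $k\in\{1,\dots,N\}$,
\[
m\{j\in B(o,r)\,|\,\lambda_k(X_j)\geq1\}\geq\alpha\,m(o,r)\quad\Longrightarrow\quad\lambda_k(X_o)\geq c_\alpha.
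\]
\end{theo}

\subsection{Sheeted chains}

We say that $\xi=(i,a)\in V\times\{1,\dots,N\}$ lies above $i$ and has label $a$, and we put $m(\xi)=m_i$.

\begin{defi}
A \emph{sheeted chain} is a Markov kernel $q$ on $V\times\{1,\dots,N\}$ such that:
\begin{enumerate}
\item $J(\xi,\zeta)=m(\xi)q(\xi,\zeta)$ is symmetric, and $q((i,a),(j,b))=0$ unless $i\sim j$;
\item for each $i\sim j$, some permutation $\sigma$ satisfies $q((i,a),(j,\sigma(a)))\geq\eps'$ for all $a$.
\end{enumerate}
\end{defi}

Here $\eps'>0$ is fixed, and constants may depend on it. We denote the chain by $(\xi_n)$ and its position in $V$ by $(x_n)$. It is a tracial elliptic generalized walk, with Kraus operators $q((i,a),(j,b))^{1/2}|b\rangle\langle a|$, so Theorem \ref{upper} applies to it. However, it need not be irreducible or satisfy a Poincar\'e inequality.

\begin{lemma}\label{lift}
Let $\M$ be tracial, and let $X$ be a selfadjoint field, superharmonic on $D$. There is a sheeted chain, with $\eps'=\eps^N/(N!)^2$, for which $v(i,a)=\lambda_a(X_i)$ satisfies $qv\leq v$ above $D$.
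\end{lemma}

The chain depends on $X$, so we need estimates that are uniform over all sheeted chains. Assume \eqref{VD} and \eqref{PI} for the rest of this section, and fix $o\in V$. For $v>0$, let $v_1(j)\geq\dots\geq v_N(j)$ be the values of $v$ above $j$. Define their geometric means by
\[
\bar v_k(r)=\exp\big((\log v_k)_{B(o,r)}\big).
\]
The following is a version of Moser's logarithmic estimate \cite{Mos}.

\begin{lemma}\label{log}
Let $v>0$ be superharmonic above $B(o,2K_Pr)$. For every $k$:
\begin{enumerate}
\item[(a)] $m\{j\in B(o,r)\,|\,|\log(v_k(j)/\bar v_k(r))|\geq t\}\leq Ct^{-2}m(o,r)$ for $t>0$;
\item[(b)] $\bar v_k(r')\asymp\bar v_k(r)$ for $r/2\leq r'\leq r$;
\item[(c)] if $v_k\geq s$ on a subset of $B(o,r)$ of measure at least $\alpha\,m(o,r)$, then $\bar v_k(r)\geq c_\alpha s$.
\end{enumerate}
\end{lemma}

\subsection{Induction on the eigenvalues}

Iterating (b) down to the centre would lose a constant factor at each scale. The next result says that the total loss is bounded.

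\begin{prop}\label{core}
There are $K$ and $c>0$ such that, for every sheeted chain, every $R\geq1$ and every $v>0$ superharmonic above $B(o,KR)$,
\[
v_k(o)\geq c\,\bar v_k(R),\qquad k=1,\dots,N.
\]
\end{prop}

Theorem \ref{weak} follows by applying Lemma \ref{lift}, Lemma \ref{log}(c) and this proposition to $X+\delta\,\id$, and letting $\delta\to0$.

The idea is as follows. The $k$ largest values can only drop if the chain crosses from the upper sheets to the lower ones. By reversibility, such crossings raise the lower values. The induction hypothesis carries the gain made at each scale to the centre, where the gains add up.

\begin{proof}
\emph{Step 0: preliminaries.} Replace $V$ by $V\times\zz^3$, where $(i,z)\sim(j,z')$ if $i\sim j$ and $|z-z'|_\infty\leq1$. Let the new coordinate make independent uniform steps in $\{-1,0,1\}^3$, and extend $m$ and $v$ independently of $z$. This gives a sheeted chain with constant $\eps'/27$. Balls are products of balls, so the $\bar v_k$ are unchanged and \eqref{VD} is preserved. So is \eqref{PI}, by subadditivity of the variance under product measures. We may therefore assume that $\nu'=3$ in \eqref{vol}. By Lemma \ref{log}(b), we may assume that $R$ is a power of $2$. We also relabel the sheets so that $v(j,a)=v_a(j)$.

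By \eqref{exit} and then \eqref{UB}, we can fix a power of two $M\geq4$ and then $\beta>0$ such that
\begin{equation}\label{typ}
\pp_\xi\big(n<T_{B(o,Mr)},\ x_n\notin Z\big)\geq3/4
\end{equation}
whenever $r\geq1$, $\xi$ lies above $B(o,r)$, $r^2\leq n\leq2r^2$ and $m(Z)\leq\beta\,m(o,Mr)$.

We use downward induction on $k$, allowing $K$ to increase at each stage. For $k=N$, take $Z=\{j\in B(o,MR)\,|\,v_N(j)<\bar v_N(R)/A\}$. By Lemma \ref{log}, \eqref{typ} applies with $r=R$ if $A$ is a large constant. The supermartingale property gives $v_N(o)\geq3\bar v_N(R)/(4A)$.

Now let $k<N$, and assume the result for $k+1$. Take $D=B(o,KR)$ with $K$ so large that Lemma \ref{log} and the induction hypothesis apply, for all radii up to $2M^2R$, to functions superharmonic above $D$. Normalize $\bar v_k(R)=1$, and set
\[
\eta=v_k(o),\qquad\theta=\eta^{1/2}.
\]
We derive a contradiction when $\eta$ is below a small constant. No constant below depends on $\eta$.
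\smallskip

\emph{Step 1: a gap that persists across scales.} Since $v_{k+1}(o)\leq\eta$, the induction hypothesis gives $\bar v_{k+1}(r)\leq C\eta$ for $1\leq r\leq2M^2R$. By Lemma \ref{log}, there is a constant $A$ such that, for $1\leq r\leq2MR$, the set
\[
Z_r=\{j\in B(o,Mr)\,|\,v_k(j)<\bar v_k(r)/A\ \text{ or }\ v_{k+1}(j)>A\eta\}
\]
has measure at most $\beta\,m(o,Mr)$.

We have $\bar v_k(1/2)=\eta$ and $\bar v_k(R)=1$. Let $r_0$ be the largest element of $\{1/2,1,2,4,\dots,R\}$ with
\begin{equation}\label{r0}
\bar v_k(r_0)<\eta^{1/3}.
\end{equation}
Put $r_l=2^lr_0$ for $0\leq l\leq L$, where $r_L=2MR$. Maximality and Lemma \ref{log}(b) give $\bar v_k(r_l)\geq c\eta^{1/3}$ for all these $l$. For small $\eta$, it follows that
\begin{equation}\label{gap}
r_0\geq1,\qquad\bar v_k(r_l)/A\geq8\theta,\qquad A\eta\leq\theta/2.
\end{equation}
Let $W_0=B(o,r_0)$, and $W_l=B(o,r_l)\setminus B(o,r_{l-1})$ for $1\leq l\leq L$.
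\smallskip

\emph{Step 2: the flux through the gap.} Let $w=\min(v,\theta)$ and $f=w-qw$, so that $f\geq0$ above $D$. Let $f'=f\one_{v\leq2\theta}$. For $W\subset D$, write $\mu(W)$ and $\mu'(W)$ for the sums of $mf$ and $mf'$ above $W$. If $\xi$ and $\zeta$ lie above $D$, with $v(\xi)>2\theta$ and $v(\zeta)<\theta$, then
\begin{gather*}
m(\xi)f(\xi)\leq\theta\sum_{\zeta':\,v(\zeta')<\theta}J(\xi,\zeta'),\\
m(\zeta)f(\zeta)\geq m(\zeta)(qv-qw)(\zeta)\geq\theta\sum_{\xi':\,v(\xi')>2\theta}J(\zeta,\xi').
\end{gather*}
Since $J$ is symmetric, we obtain, with $W_{-1}=\emptyset$,
\begin{equation}\label{mumu}
\mu(W_l)\leq2\mu'(W_{l-1}\cup W_l\cup W_{l+1}),\qquad0\leq l<L.
\end{equation}

\emph{Step 3: the total flux is small.} Set $\gamma_l=r_l^2\mu'(W_l)/m(o,r_l)$. We claim that
\begin{equation}\label{sum}
\sum_{l=0}^L\gamma_l\leq C\eta.
\end{equation}
Let $q_D$ be the kernel killed outside $D$, and $g_l=\sum_{n\geq0}q_D^n(f'\one_{W_l})$. Since $w-q_Dw\geq f$ above $D$, we have $\sum_lg_l\leq w$. Each $g_l$ is nonnegative and superharmonic above $D$.

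Fix $l$ with $\gamma_l>0$ and write $r=r_l$. By reversibility, $g_l$ dominates
\[
h(\zeta)=\frac1{m(\zeta)}\sum_{\xi\text{ above }W_l}m(\xi)f'(\xi)\sum_{r^2\leq n<2r^2}\pp_\xi\big(\xi_n=\zeta,\ n<T_{B(o,Mr)}\big).
\]
By \eqref{UB}, $h\leq C\gamma_l$. Each $\xi$ contributing to the sum has $v(\xi)\leq2\theta$, so the supermartingale property gives
\[
\pp_\xi\big(v(\xi_n)\geq8\theta,\ n<T_{B(o,Mr)}\big)\leq1/4.
\]
By \eqref{typ}, with probability at least $1/2$ we thus have $n<T_{B(o,Mr)}$, $x_n\notin Z_r$ and $v(\xi_n)<8\theta$. On this event the label of $\xi_n$ exceeds $k$, by \eqref{gap}. Hence
\[
\sum_{j\in B(o,Mr)\setminus Z_r}\ \sum_{b>k}m_j\,h(j,b)\geq\tfrac12\gamma_l\,m(o,r).
\]
Since $h\leq C\gamma_l$, there is a set $S\subset B(o,Mr)\setminus Z_r$ with $m(S)\geq c\,m(o,Mr)$ on which $\max_{b>k}g_l(j,b)\geq c\gamma_l$.

Consider the superharmonic function $v'=v+\theta g_l/\gamma_l$. Above each site of $S$ it has $k+1$ values that are at least $c\theta$: the first $k$ values, and one more. Lemma \ref{log}(c) and the induction hypothesis, now applied to $v'$, give $v'_{k+1}(o)\geq c\theta$. So $v'(o,b)\geq c\theta$ for some label $b>k$. As $v(o,b)\leq\eta=\theta^2$, we get $g_l(o,b)\geq c\gamma_l$ for small $\eta$. Summing over $l$ proves \eqref{sum}:
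\[
c\sum_l\gamma_l\leq\sum_{b>k}\sum_lg_l(o,b)\leq\sum_{b>k}w(o,b)\leq N\eta.
\]

\emph{Step 4: the chain rarely leaves the upper sheets.} For $\zeta$ above $W_l$,
\begin{equation}\label{occ}
\sum_{n\geq0}\pp_\zeta(x_n\in W_0)\leq Cr_l^2\,\frac{m(W_0)}{m(o,r_l)}.
\end{equation}
Indeed, each term with $n\leq r_l^2$ is at most $Cm(W_0)/m(o,r_l)$. This is trivial for $l\leq1$, and follows from \eqref{UB} and $d(W_l,W_0)\geq r_l/4$ for $l\geq2$. For $n>r_l^2$, \eqref{UB} and $\nu'=3$ give the same bound with an extra factor $(r_l^2/n)^{3/2}$.

Let $T=T_{B(o,MR)}$ and $u(\xi)=\ee_\xi\sum_{n<T}f(\xi_n)$. Reversibility, \eqref{occ}, \eqref{mumu} and \eqref{sum} yield
\[
\sum_{\xi\text{ above }W_0}m(\xi)u(\xi)\leq Cm(W_0)\sum_{l<L}\frac{r_l^2\mu(W_l)}{m(o,r_l)}\leq C\eta\,m(W_0).
\]
By Markov's inequality, Lemma \ref{log}(a) and $\bar v_k(r_0)\geq c\eta^{1/3}$, the sites $j\in W_0$ with
\[
u(j,k)\leq\theta/8\quad\text{and}\quad v_k(j)\geq\theta
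\]
carry at least half the measure of $W_0$, once $\eta$ is small.

Start the chain at $\xi=(j,k)$ for such a site, and let $n=R^2$. Then $\ee_\xi w(\xi_{n\wedge T})\geq\theta-u(\xi)\geq7\theta/8$. Since $w\leq\theta$, the probability that $w(\xi_{n\wedge T})\leq\theta/2$ is at most $1/4$. By \eqref{typ}, with probability at least $1/2$ we have $n<T$, $x_n\notin Z_R$ and $v(\xi_n)>\theta/2\geq A\eta$. On this event the label of $\xi_n$ is at most $k$, and so $v(\xi_n)\geq1/A$.

The supermartingale property now gives $v_k(j)\geq1/(2A)$ on half of $W_0$. By Lemma \ref{log}(c), $\bar v_k(r_0)\geq c$. This contradicts \eqref{r0} for small $\eta$.
\end{proof}

\section{Gaussian estimates and Harnack inequalities}\label{smain}

\begin{theo}\label{main}
For an elliptic tracial open quantum walk, the following are equivalent.
\begin{enumerate}
\item The weighted graph $(V,m)$ satisfies \eqref{VD} and \eqref{PI}.
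\item There are $c,C>0$ such that, for all $i,j$, every state $\rho$ and all $n\geq\max(1,d(i,j))$,
\[
\frac{c\,m_j}{m(i,\sqrt n)}\,e^{-Cd(i,j)^2/n}\leq\pp_{i,\rho}(x_n=j)\leq\frac{C\,m_j}{m(i,\sqrt n)}\,e^{-c\,d(i,j)^2/n}.
\]
\item There are $K\geq3$ and $C$ with the following property. Let $o\in V$, let $r\geq1$ be an integer, and let $X^0,\dots,X^{7r^2}$ be positive fields with $X^{n+1}=PX^n$ on $B(o,Kr)$. Then
\[
\|X^n_i\|\leq C\,\|X^{n'}_j\|
\]
for all $i,j\in B(o,r)$, $r^2\leq n\leq2r^2$ and $6r^2\leq n'\leq7r^2$.
\end{enumerate}
The constants in each statement depend only on $N$, $\eps$ and the constants in either of the others.
\end{theo}

\subsection{Lower bounds near the diagonal}

Theorem \ref{weak} enters through the following estimate. The passage from an elliptic inequality to a parabolic one follows an idea of Hebisch and Saloff-Coste \cite{HSC}, but uses no H\"older continuity, which is unavailable here.

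\begin{prop}\label{near}
Let $\M$ be tracial, and assume \eqref{VD} and \eqref{PI}. There is $\kappa\in(0,1)$ such that, for every $\rho$ and $n\geq1$,
\begin{equation}\label{NLB}
p_n(i,\rho;j)\geq c\,m_j/m(i,\sqrt n)\qquad\text{if }d(i,j)\leq\kappa\sqrt n.
\end{equation}
\end{prop}

\begin{remark}
The proof of Theorem \ref{main} also covers tracial generalized walks in which, for each $i\sim j$, one of the Kraus operators satisfies $L^*L\geq\eps\,\id$. This allows one to study a walk without loops through $\M^2$.
\end{remark}

\subsection{Passage times, harmonic measures and harmonic operators}

We can now estimate the quantities introduced in \cite{BBP}. Put
\[
g(j,r)=\sum_{n\geq r^2}\frac1{m(j,\sqrt n)},\qquad\mu^D_{i,\rho}(W)=\pp_{i,\rho}(x_{T_D}\in W).
\]

\begin{coro}\label{cons}
Let $\M$ be tracial, and assume \eqref{VD} and \eqref{PI}. The following hold uniformly in the state $\rho$.
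\begin{enumerate}
\item For $i\neq j$, one has $\ee_{i,\rho}(n_j)\asymp m_j\,g(j,d(i,j))$.
\item If $g(j,1)=\infty$, then $\pp_{i,\rho}(t_j<\infty)=1$ for all $i$. Otherwise, for $i\neq j$,
\[
\pp_{i,\rho}(t_j<\infty)\asymp g(j,d(i,j))/g(j,1).
\]
\item If $D$ is finite and contains $B(o,Kr)$, then $\mu^D_{i,\rho}\leq C\mu^D_{j,\id/N}$ for all $i,j\in B(o,r)$.
\item Every positive harmonic field on $V$ is bounded. The bounded harmonic fields form a space of dimension at most $N^2$.
\end{enumerate}
\end{coro}

The bound $N^2$ is attained when all the $L_{j,i}$ are scalar.

\section{Examples}\label{sex}

\begin{example}
On each edge of $\zz^d$, choose any matrix $L_{j,i}=L_{i,j}^*$ with singular values in $[\sqrt\eps,(4d)^{-1/2}]$. Let $L_{i,i}=(\id-\sum_{j\neq i}L_{j,i}^*L_{j,i})^{1/2}$. This walk is tracial with $m=1$. Whatever the matrices and the initial state, $\pp_{i,\rho}(x_n=j)\asymp n^{-d/2}$ for $d(i,j)\leq\sqrt n$. For $d\leq2$, every site is almost surely visited. For $d\geq3$, the probability of visiting $j\neq i$ is of order $|i-j|^{2-d}$.
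\end{example}

\begin{example}
On $\zz^3$ with $N=2$, let $L_{j,i}=\id/\sqrt7$ for $i\sim j$, except on one edge, where both operators are $\frac1{\sqrt7}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. On diagonal fields, this is the random walk on two copies of $\zz^3$ joined by a pair of crossed edges. The probability of ending up in the first copy defines a positive definite harmonic field, which tends to $\mathrm{diag}(1,0)$ at infinity.

Thus the eigenvalues of a bounded harmonic field need not be constant, and there is no scale-invariant H\"older estimate. Also, the norm in statement 3 of Theorem \ref{main} cannot be replaced by the smallest eigenvalue.
\end{example}

Our last example shows that Theorem \ref{main} needs the tracial assumption.

\begin{theo}\label{counter}
There are an elliptic open quantum walk on $\zz^3$ with $\h=\mathbb C^2$, satisfying detailed balance for a weight $\tau$ independent of the site, and a pure state $\rho_*$, such that
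\[
\lim_{n\to\infty}\ \sum_{i\in\zz^3}\pp_{i,\rho_*}(x_n=0)=0.
\]
In particular, the Gaussian lower bound fails.
\end{theo}

The transition operators tend at infinity to those of a lazy simple random walk. The perturbation pushes the qubit slightly towards one fixed pure state at each scale, and these effects add up without bound.

\appendix

\section{Proofs for Section \ref{sup}}

\paragraph{Proof of Lemma \ref{energy}.}
Let $A$ range over the Kraus operators of the two-step transition from $i$ to $j$, and write $|Y|^2=Y^*Y$. Expanding, and using the invariance of $\tau$, we get
\[
\sum_{i,j,A}\tr\tau_i|X_jA-AX_i|^2=2\,\mathrm{Re}\sum_i\tr\tau_iX_i(X-P^2X)_i\leq C\|X\|_2\|X-P^2X\|_2.
\]
Let $i\sim j$ with $\|X_i\|\geq\|X_j\|$, and let $e$ be a unit vector with $X_ie=\|X_i\|e$. Then
\[
\tr\tau_i|X_jA-AX_i|^2\geq m_i\big\|(X_j-\|X_i\|)Ae\big\|^2\geq m_i\big(\|X_i\|-\|X_j\|\big)^2\|Ae\|^2.
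\]
To conclude, note that $\sum_A\|Ae\|^2=p_2(i,|e\rangle\langle e|;j)\geq\eps^2$ and that $m_i\asymp m_j$. \qed

\paragraph{Proof of Lemma \ref{tail}.}
If $(S_t)$ is the simple random walk on $\zz$ and $\mathsf T_k$ is the $k$-th Chebyshev polynomial, then $P^t=\ee\,\mathsf T_{|S_t|}(P)$. The operator $\mathsf T_k(P)$ is a contraction and enlarges supports by at most $k$. Hence, for $W,W'\subset V$,
\[
\|\one_WP^t\one_{W'}\|_{2\to2}\leq\pp\big(|S_t|\geq d(W,W')\big)\leq2e^{-d(W,W')^2/(2t)}.
\]
We may assume $s^2\geq n$. Put $n_l=\lfloor2^{-l}n\rfloor$, $s_l=s/(l+1)$ and $I_l=\|\one_{V\setminus B(i,s_l)}F_{n_l}\|_2$. If $n_l=0$, then $I_l=0$. Otherwise, splitting $F_{n_{l+1}}$ along $B(i,s_{l+1})$ gives
\[
I_l\leq I_{l+1}+2\exp\Big(-\frac{2^{l-1}s^2}{(l+2)^4\,n}\Big)\|F_{n_{l+1}}\|_2.
\]
By \eqref{VD}, $\|F_{n_{l+1}}\|_2^2\leq C^{l+1}H_n/m(i,\sqrt n)$. Summing over $l$ proves the lemma. \qed

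\paragraph{Proof of Proposition \ref{twostep}.}
Assume \eqref{VD} and \eqref{PI}. Fix $n\geq1$ and let $f_j=\|(F_n)_j\|$. The spectral theorem gives
\begin{equation}\label{spec}
\|(1-P^2)P^t\|_{2\to2}\leq2/(t+2).
\end{equation}
Hence Lemma \ref{energy} yields
\[
\sum_{j\sim l}m_j(f_j-f_l)^2\leq\frac Cn\|F_{\lfloor n/2\rfloor}\|_2^2\leq\frac{CH_n}{n\,m(i,\sqrt n)}.
\]
Let $0<\delta<1<A$. Cover $B(i,A\sqrt n)$ by balls of radius $\delta\sqrt n$ centred on a maximal $\delta\sqrt n$-separated subset. Their $K_P$-dilates have overlap bounded independently of $\delta$ and $A$. Apply \eqref{PI} in each ball, and bound the averages using $\sum_jm_jf_j\leq1$. Adding the tail from Lemma \ref{tail}, we obtain
\[
m(i,\sqrt n)\|F_n\|_2^2\leq C\big(\delta^2+e^{-cA^2}\big)H_n+C_{\delta,A}.
\]
Choose $\delta$ and $A$ so that the coefficient of $H_n$ is at most $1/2$. Since $H_0\leq C$ and $H_n$ is finite and nondecreasing, \eqref{L2} follows.

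Now assume only \eqref{VD} and \eqref{L2}. With $\sigma=\tau_j/\tr\tau_j$, we have
\[
p_n(i,\rho;j)=(\tr\tau_j)\,\big\langle F^{i,\rho}_{\lfloor n/2\rfloor},F^{j,\sigma}_{\lceil n/2\rceil}\big\rangle.
\]
If $i\neq j$, every site is at distance greater than $d(i,j)/3$ from $i$ or from $j$. The Cauchy--Schwarz inequality, \eqref{L2} and Lemma \ref{tail} therefore give, for all $i,j$,
\[
p_n(i,\rho;j)\leq Cm_j\big(m(i,\sqrt n)\,m(j,\sqrt n)\big)^{-1/2}e^{-c\,d(i,j)^2/n}.
\]
This implies \eqref{UB}, by \eqref{vol}.

Summing \eqref{UB} gives $\pp_{i,\rho}(d(i,x_n)\geq s)\leq Ce^{-cs^2/n}$. If $T=T_{B(i,r)}\leq n$, then $d(i,x_n)\geq r/2$ or $d(x_T,x_n)\geq r/2$. The strong Markov property of $(x_n,\rho_n)$ gives the first part of \eqref{exit}, and with it $\ee_{i,\rho}(T)\geq cr^2$. By \eqref{UB} and \eqref{vol}, there is $n\leq Cr^2$ such that $\pp_{j,\sigma}(x_n\in B(i,r))\leq1/2$ for all $j\in B(i,r)$ and all states $\sigma$. Hence $\ee_{i,\rho}(T)\leq2n$.

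Finally, take $B=B(i,A\sqrt n)$, with a constant $A$ so large that $\langle F_n,\one_B\rangle\geq1/2$. Since $\one_i\geq m_iF^{i,\rho}$ and positive fields have nonnegative scalar products,
\[
p_{2n}(i,\rho;i)\geq m_i\|F_n\|_2^2\geq\frac{m_i}{4\|\one_B\|_2^2}\geq\frac{c\,m_i}{m(i,\sqrt n)}.
\]
Odd times follow from $p_{n+1}\geq\eps\,p_n$. \qed

\section{Proofs for Section \ref{sweak}}

\paragraph{Proof of Lemma \ref{lift}.}
Choose orthonormal bases with $X_ie_{i,a}=\lambda_a(X_i)e_{i,a}$, and set
\[
q((i,a),(j,b))=|\langle e_{j,b},L_{j,i}e_{i,a}\rangle|^2.
\]
This is a Markov kernel, and $qv(i,a)=\langle e_{i,a},(PX)_ie_{i,a}\rangle\leq v(i,a)$ for $i\in D$. Let $\Pi_{i,a}$ be the field $|e_{i,a}\rangle\langle e_{i,a}|$ supported at $i$. Since the walk is tracial, $J((i,a),(j,b))=\langle\Pi_{i,a},P\Pi_{j,b}\rangle$, which is symmetric.

For $i\sim j$, ellipticity gives $|\det L_{j,i}|\geq\eps^{N/2}$. In the chosen bases, some term in the expansion of the determinant thus has modulus at least $\eps^{N/2}/N!$. All matrix entries have modulus at most $1$, so each factor of this term obeys the same lower bound. \qed

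\paragraph{Proof of Lemma \ref{log}.}
The case $r<1$ is trivial. Otherwise, let $\varphi$ be a $1/r$-Lipschitz function on $V$, equal to $1$ on $B(o,K_Pr)$ and to $0$ outside $B(o,2K_Pr)$. Lift it to the sheets, and write $t=v(\zeta)/v(\xi)$. Then
\begin{align*}
0&\leq2\sum_\xi m(\xi)\frac{\varphi(\xi)^2}{v(\xi)}(v-qv)(\xi)\\
&=\sum_{\xi,\zeta}J(\xi,\zeta)\Big[\big(\varphi(\xi)-\varphi(\zeta)\big)^2-\big(t^{1/2}\varphi(\xi)-t^{-1/2}\varphi(\zeta)\big)^2\Big].
\end{align*}
Since $|t^{1/2}-t^{-1/2}|\geq|\log t|$, it follows that
\[
\sum_{\xi,\zeta\text{ above }B(o,K_Pr)}J(\xi,\zeta)\big(\log v(\xi)-\log v(\zeta)\big)^2\leq Cr^{-2}m(o,r).
\]
For $i\sim j$ and the associated permutation $\sigma$, the rearrangement inequality gives
\[
\sum_k\big(\log v_k(i)-\log v_k(j)\big)^2\leq\sum_a\big(\log v(i,a)-\log v(j,\sigma(a))\big)^2.
\]
By \eqref{PI}, the variance of $\log v_k$ on $B(o,r)$ is therefore at most $C$. Chebyshev's inequality gives (a), which implies (c). The Cauchy--Schwarz inequality and \eqref{VD} give (b). \qed

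\section{Proofs for Section \ref{smain}}

For a tracial walk, \eqref{dual} reads $p_n(i,\rho;j)=m_j\tr(F_n)_j$.

\paragraph{Proof of Proposition \ref{near}.}
Let $U=m(i,\sqrt n)(F_n+F_{n+1})$. By \eqref{UB} and \eqref{DLB}, $\|U_l\|\leq C$ for all $l$, and $\tr\sigma U_i\geq c_0$ for some state $\sigma$ and some constant $c_0>0$. For any state $\sigma'$, and with $t=\lfloor n/3\rfloor$,
\[
\tr\sigma'(U-PU)_l=m(i,\sqrt n)\,\big\langle F_t^{l,\sigma'},(1-P^2)P^{n-2t}F_t^{i,\rho}\big\rangle.
\]
So \eqref{L2} and \eqref{spec} give $\|(U-PU)_l\|\leq C_1/n$ for $l\in B(i,\sqrt n)$.

Let $r=\lfloor\kappa\sqrt n\rfloor$. We choose $\kappa$ last, and small enough that the balls below lie in $B(i,\sqrt n)$. No other constant depends on it. In view of \eqref{DLB}, we may assume $r\geq1$. With $T=T_{B(i,Ar)}$, optional stopping gives
\[
\ee_{i,\sigma}\|U_{x_{r^2\wedge T}}\|\geq c_0-C_1\kappa^2.
\]
Fix $A\geq1$ so large that, by \eqref{exit}, the event $T\leq r^2$ contributes at most $c_0/4$. For small $\kappa$, \eqref{UB} then gives $\sum_{l\in B(i,Ar)}m_l\|U_l\|\geq c\,m(i,r)$. Since $\|U_l\|\leq C$, we have $\|U_l\|\geq c$ on a subset of $B(i,Ar)$ of measure at least $c\,m(i,r)$.

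Let $D=B(i,(2AK+1)r)$, with $K$ as in Theorem \ref{weak}, and let $\Theta=\sum_{t\geq0}P_D^t\one_D$. Then $\Theta-P\Theta=\id$ on $D$, and $0\leq\Theta\leq Cr^2$ by \eqref{exit}. The field $U+C_1\Theta/n$ is thus positive and superharmonic on $D$. For $j\in B(i,r)$, apply Theorem \ref{weak} to it with $k=1$ in the ball $B(j,2Ar)$. We obtain $\|U_j\|\geq c-C\kappa^2\geq c/2$ for small $\kappa$.

This bounds $p_n+p_{n+1}$ from below, and hence also $p_{n+1}$, since $p_{n+1}\geq\eps\,p_n$. Halving $\kappa$ gives \eqref{NLB}. \qed

\paragraph{Proof of Theorem \ref{main}, $1\Rightarrow2$.}
The upper bound is \eqref{UB}. We deduce the lower bound from \eqref{NLB} and \eqref{VD} by chaining. Let $d=d(i,j)\in(\kappa\sqrt n,n]$, and let $A\geq\kappa^{-2}$ be a large constant.

If $d>n/A^2$, following a geodesic and then waiting gives $p_n\geq\eps^n$. This suffices, because $m_j\leq C^dm_i$ and $n\leq A^4d^2/n$.

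Otherwise let $k=\lceil Ad^2/n\rceil\leq d$ and $s=\sqrt{n/k}\geq1$. Cut $[0,n]$ into $k$ integer intervals with lengths in $[s^2/2,2s^2]$. Cut a geodesic into $k$ pieces of length at most $2d/k\leq2s/\sqrt A$. Suppose that the walk starts a time interval within $\kappa s/8$ of a cut point, in any state. By \eqref{NLB} and \eqref{VD}, it ends the interval within $\kappa s/8$ of the next cut point with probability at least $c$. Using \eqref{NLB} directly for the last interval, we get $p_n(i,\rho;j)\geq c^km_j/m(j,s)$. We conclude by \eqref{vol}.

\paragraph{$2\Rightarrow1$.}
For $r\geq3$, summing the lower bound over $B(i,2r)$ at time $\lfloor r^2\rfloor$ gives \eqref{VD}. For bounded $r$, \eqref{VD} follows from the bounded degree and from $m_i\asymp m_j$ for $i\sim j$.

Next we localize the lower bound as in \cite{FS}. Let $r\geq1$ be an integer, $D=B(o,Kr)$, $j,l\in B(o,2r)$ and $4r^2\leq n\leq7r^2$. The strong Markov property at $T_D$ and the upper bound give
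\[
\pp_{l,\rho}(x_n=j,\ T_D\leq n)\leq Ce^{-c(K-2)^2}m_j/m(o,r).
\]
For a large constant $K$, therefore,
\begin{equation}\label{killed}
\tr(P_D^nF^{l,\rho})_j=\frac{\pp_{l,\rho}(x_n=j,\ n<T_D)}{m_j}\geq\frac c{m(o,r)}.
\end{equation}
On fields over $D$, define
\[
(\tilde PX)_j=(P_DX)_j+R_jX_jR_j,\qquad R_j=\Big(\sum_{l\notin D}L_{l,j}^*L_{l,j}\Big)^{1/2}.
\]
This map is unital, completely positive and symmetric, so it is a selfadjoint contraction. For a real function $f$,
\[
\frac12\sum_{j,l\in D}\langle\one_l,\tilde P^n\one_j\rangle(f_j-f_l)^2=\langle f,(1-\tilde P^n)f\rangle\leq n\,\langle f,(1-\tilde P)f\rangle.
\]
The right side is at most $Cn\sum_{j,l\in D,\,j\sim l}m_j(f_j-f_l)^2$. For $n=4r^2$ and $j,l\in B(o,r)$, \eqref{killed} gives $\langle\one_l,\tilde P^n\one_j\rangle\geq c\,m_jm_l/m(o,r)$. This proves \eqref{PI}.

\paragraph{$2\Rightarrow3$.}
We use balayage, as in \cite{BH}. Keep $D$ as above and let $B=B(o,2r)$. Define
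\[
Y^0=\one_BX^0,\qquad Y^{n+1}=\one_BX^{n+1}+\one_{D\setminus B}PY^n.
\]
By induction, $0\leq Y^n\leq X^n$. Put $S^0=Y^0$ and
\[
S^{n+1}=Y^{n+1}-P_DY^n=\one_BP(X^n-Y^n).
\]
These fields are positive and supported in $B$. For $s\geq1$, $S^s$ is supported at distance $2r$ from $o$. On $B$ we have $X^n=\sum_{s\leq n}P_D^{n-s}S^s$.

Let $\Sigma=\sum_{s\leq2r^2}\sum_lm_l\tr S^s_l$, and write each $S^s$ as a combination of fields $F^{l,\rho}$ with coefficients $m_l\tr S_l^s$. Take $i,j,n,n'$ as in statement 3. Each source contributing to $X_i^n$ has $n-s\geq r^2$ or $d(l,i)\geq r$. So the upper bound gives $\tr X^n_i\leq C\Sigma/m(o,r)$. On the other hand, \eqref{killed} gives $\tr X^{n'}_j\geq c\Sigma/m(o,r)$. Trace and norm are comparable on positive operators, so statement 3 follows.

\paragraph{$3\Rightarrow2$.}
Let $a_n=\|(F_n^{i,\rho})_i\|$. For $n\geq4$, apply statement 3 to $(F_t)_t$ with $r=\lfloor\sqrt n\rfloor$ and $n'=6r^2\geq3n$. With \eqref{dual}, this gives
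\begin{equation}\label{an}
a_n\leq Ca_{n'},\qquad a_n\leq C/m(i,\sqrt n).
\end{equation}
Since $\|F_n\|_2^2\leq a_{2n}$, we obtain \eqref{L2}, the cases $n\leq1$ being trivial.

Now let $r\geq1$ be an integer and $B=B(i,2Kr)$. The fields $X^n=P^{\max(n-r^2,0)}\one_B$ solve the equation on $B(i,Kr)$, so $\|(P^{5r^2}\one_B)_i\|\geq c$. For some $\rho$ we therefore have $\langle F_{5r^2},\one_B\rangle\geq c$, whence
\[
a_{10r^2}\geq\|F_{5r^2}\|_2^2\geq c/m(i,2Kr).
\]
Iterate the first inequality of \eqref{an} until the time exceeds $(8Kr)^2$, which takes a bounded number of steps. The second inequality then gives $m(i,8Kr)\leq Cm(i,2Kr)$. Thus \eqref{VD} holds, and Proposition \ref{twostep} yields \eqref{UB} and \eqref{DLB}.

Every large $n$ lies in some interval $[6r^2,7r^2]$. So \eqref{DLB} and statement 3 imply \eqref{NLB} for small $\kappa$. The chaining argument above completes the proof. \qed

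\paragraph{Proof of Corollary \ref{cons}.}
Point 1 follows by summing the Gaussian estimates. The times $n<d(i,j)^2$ contribute at most a constant multiple of those in $[d(i,j)^2,2d(i,j)^2]$.

If $g(j,1)<\infty$, point 2 follows from the strong Markov property at $t_j$, because $1+\ee_{j,\sigma}(n_j)\asymp m_jg(j,1)$ uniformly in $\sigma$. If $g(j,1)=\infty$, let $t\to\infty$ in
\[
\sum_{n=1}^tp_n(i,\rho;j)\leq\pp_{i,\rho}(t_j<\infty)\,\sup_\sigma\sum_{n=0}^tp_n(j,\sigma;j).
\]
This gives $\pp_{i,\rho}(t_j<\infty)\geq c$ for all $(i,\rho)$. By L\'evy's zero--one law, the probability equals $1$.

For point 3, $\mu^D_{i,\rho}(W)=\tr\rho X_i$, where $X$ is positive and harmonic on $D$ (see \cite[Section 6.3]{BBP}). Apply statement 3 of Theorem \ref{main} to $X^n=X$. The same statement, with $r\to\infty$, shows that positive harmonic fields on $V$ are bounded.

Finally, let $X$ be selfadjoint and harmonic, with $\sup_j\|X_j\|=1$. Up to a change of sign, $\sup_j\lambda_1(X_j)=1$. We claim that $\{j\,|\,\lambda_1(X_j)\leq1/2\}$ has density tending to $0$ in $B(o,r)$. Otherwise, Theorem \ref{weak} with $k=N$, applied to $\id-X$ in suitable large balls $B(j,2r)$, would give $\lambda_1(X_j)\leq1-c'$ for all $j$ and some $c'>0$. Hence $\|X_j\|>1/2$ on a set of density one.

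Let $E$ be a finite-dimensional real space of bounded selfadjoint harmonic fields. Take a finite $1/4$-net of its unit sphere for the supremum norm. At some site $j$, all members of the net have norm greater than $1/2$. Then $X\mapsto X_j$ is injective on $E$, so $\dim E\leq N^2$. Since harmonic fields are stable under adjoints, point 4 follows. \qed

\section{Proof for Section \ref{sex}}

\paragraph{Proof of Theorem \ref{counter}.}
\emph{The walk.} Set
\[
\omega=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\tau=\omega^2,\qquad Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Y^\sharp=\omega Y^*\omega^{-1}.
\]
The map $\sharp$ is an antilinear involution, and detailed balance holds if $L_{j,i}=L_{i,j}^\sharp$. Let $B=\omega Q$ and $Z=3\big((B^*B)^\sharp-B^*B\big)$. Then
\[
B^\sharp=B,\qquad Z^\sharp=-Z,\qquad B^*B=5Q,\qquad B^*QB=4Q.
\]
With $|\cdot|$ the Euclidean norm and $r_i=2+|i|$, put
\[
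a_i=\frac1{r_i(\log r_i)^{1/2}},\qquad\theta_i=\log\log r_i,\qquad b_i=\frac1{r_i^2(\log r_i)^{3/2}}.
\]
Fix a large $R_0$. For neighbours $i\neq j$, let $L_{j,i}=(\id+D_{j,i})/\sqrt{12}$, where
\[
D_{j,i}=\tfrac12(a_i+a_j)B+(\theta_j-\theta_i)Z\quad\text{if }|i|,|j|\geq R_0,
\]
and $D_{j,i}=0$ otherwise. Define the loops by
\[
L_{i,i}=(\omega H_i\omega)^{1/2}\omega^{-1}=:\frac{\id+D_{i,i}}{\sqrt2},\qquad H_i=\id-\sum_{j\neq i}L_{j,i}^*L_{j,i}.
\]
For large $R_0$, every $H_i$ is close to $\id/2$. So the loops are well defined, $D_{i,i}=O(a_i)$, and the walk is elliptic. By construction, $L_{i,i}^*L_{i,i}=H_i$ and $L_{j,i}=L_{i,j}^\sharp$ for all $i\sim j$. Theorem \ref{upper} thus applies, with $m=1$ and $\Lambda=9$.
\smallskip

\emph{One step.} Regard $Q$ as a constant field. We claim that
\begin{equation}\label{drift}
(PQ)_i=(1-a_i^2)\,Q+O(b_i).
\end{equation}
It suffices to consider large $|i|$. Put $\pi_i=1/2$, $\pi_j=1/12$ for the six neighbours $j$ of $i$, and $S=\sum_j\pi_jD_{j,i}$. For any constant field $Y$,
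\begin{equation}\label{exp}
(PY)_i-Y=S^*Y+YS+\sum_j\pi_jD_{j,i}^*YD_{j,i}.
\end{equation}
Taking $Y=\id$ gives $S+S^*=O(a_i^2)$. By Taylor's formula, and because the dimension is three,
\[
\sum_{j\sim i}(\theta_j-\theta_i)=a_i^2+O(b_i).
\]
Therefore $S-S^\sharp=\frac16a_i^2Z+O(b_i)$.

The real-linear map $Y\mapsto(Y+Y^*,Y-Y^\sharp)$ is injective, since an element of its kernel satisfies $Y\omega+\omega Y=0$. Hence $S=O(a_i^2)$. It follows that
\[
D_{j,i}=\pm a_iB+O\big(1/(r_i\log r_i)\big),
\]
with the sign $+$ for $j\neq i$ and $-$ for $j=i$. The last sum in \eqref{exp} is then $a_i^2B^*YB+O(b_i)$.

Taking $Y=\id$ again gives $S+S^*=-a_i^2B^*B+O(b_i)$. By injectivity and the choice of $Z$, we get $S=-\frac12a_i^2B^*B+O(b_i)$. Now \eqref{exp} with $Y=Q$ gives $(PQ)_i-Q=a_i^2(-5Q+4Q)+O(b_i)$, which is \eqref{drift}.
\smallskip

\emph{Large times.} Start the walk at $0$ in the state $\tau/10$, and let $s_n=\ee\,\tr\rho_nQ\in[0,1]$. By \eqref{UB}, the expected time spent at $i$ is at most $C/r_i$. Thus
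\[
\sum_n\ee(b_{x_n})\leq C\sum_ib_i/r_i<\infty.
\]
Given $\delta>0$, use \eqref{exit} to choose $A$ with $\pp(|x_n|>A\sqrt n)\leq\delta$ for all $n$. Let $\alpha_n=(2+A\sqrt n)^{-2}/\log(2+A\sqrt n)$, which lies in $(0,1)$. By \eqref{drift},
\[
s_{n+1}-\delta\leq(1-\alpha_n)(s_n-\delta)+C\,\ee(b_{x_n}).
\]
Since $\sum_n\alpha_n=\infty$, we obtain $\limsup s_n\leq\delta$. So $s_n\to0$.

Finally, $\rho_*=\omega Q\omega/5$ is a pure state, and detailed balance gives
\[
\sum_ip_n(i,\rho_*;0)=\tfrac15\langle Q,P^n\one_0\rangle=\tfrac15\langle P^nQ,\one_0\rangle=2s_n\longrightarrow0.
\]
A Gaussian lower bound, summed over $B(0,\sqrt n)$, would keep the left side bounded away from zero. \qed

\end{document}
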